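\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\ones}{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\title{Periodic Jacobi Matrices on Trees:\\ Full Symmetric Monodromy of the Spectral Curve}
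\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Green functions of a periodic Jacobi operator on the universal cover of
a finite connected multigraph lie on an algebraic curve whose sheets are
indexed by the leafless edge subsets. Watanabe proved that this curve is
irreducible for generic potentials and weights, and conjectured that its
monodromy group is the full symmetric group. We prove the conjecture, and we
show that only one of the two sets of coefficients has to be generic. The
group is symmetric for every potential and generic weights, also in the
presence of self-loops. On a simple graph it is symmetric for all nonzero
real weights and generic potentials, which includes discrete Schr\"odinger
operators. On a loopless multigraph we determine exactly which real weights
have this property. It follows that the Green functions are generically not
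expressible by radicals, apart from an explicit list of graphs. For free
convolutions of finitely supported measures we prove that the Galois group of
the Cauchy transform is symmetric with no genericity assumption.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The curve and its group}

Give a finite connected multigraph $G=(V,E)$ potentials $D_i$ and nonzero
edge weights $w_e$. For real coefficients these data lift to a periodic
Jacobi operator on the universal covering tree, and its diagonal Green
functions $G_i(z)$ are algebraic \cite{Aomoto,ABS}. Watanabe \cite{W} studies
them through the covariance equations of Gaussian belief propagation,
\begin{equation}\label{eq:system}
(D_i-z)V_i=1+\sum_{e\ni i}f_e\quad(i\in V),\qquad
f_e(1+f_e)=w_e^2V_iV_j\quad(e=ij\in E),
\end{equation}
one solution of which has $V_i=G_i(z)$. A solution is \emph{admissible} if
$z\notin\{D_i\}$ and no $V_i$ vanishes. The \emph{spectral curve} consists of
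those components of the closure of the admissible solutions on which $z$ is
not constant. We allow self-loops unless we exclude them explicitly. A
self-loop counts twice in every degree and in every sum $\sum_{e\ni i}$.

Call $S\subseteq E$ \emph{leafless} if no vertex has degree one in $S$, and
let $L=L(G)$ be the number of such sets. For all coefficients the spectral
curve has $L$ sheets over the $z$-line. Continuation along closed paths
permutes them, which defines the \emph{monodromy group}
$\Mon(G;D,w)\subseteq S_L$.

Theorem~2 of \cite{W} shows that this group is transitive when $G$ is loopless
and $(D,w)$ is generic. Conjecture~16.1 of that paper states that it is then
all of $S_L$. The conjecture is proved there for $L\le2$ and for ten small
graphs, and it is shown to pass to subdivisions.

\subsection{Main results}

The word \emph{generic} refers to a nonempty Zariski open subset of the space
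of those coefficients that are allowed to vary. Such a subset contains an open
dense set of real points. The \emph{$2$-core} of $G$ is what remains after
vertices of degree one have been deleted repeatedly. We call real weights
\emph{separated} if $\abs{w_e}\ne\abs{w_{e'}}$ whenever $e\ne e'$ are parallel
edges whose two ends have degree at least three in the $2$-core. On a simple
graph all weights are separated.

\begin{maintheorem}[Full symmetric monodromy]\label{thm:main}
Let $G$ be a finite connected multigraph.
\begin{enumerate}
\item[(a)] \emph{Generic coefficients.} $\Mon(G;D,w)=S_L$ for generic $(D,w)$.
\item[(b)] \emph{Arbitrary potentials.} For every $D\in\C^V$ we have
$\Mon(G;D,w)=S_L$ for generic $w$.
\item[(c)] \emph{Arbitrary weights.} Let $G$ be loopless and
$w\in(\R\setminus\{0\})^E$. If $w$ is separated, then $\Mon(G;D,w)=S_L$ for
generic $D$. If $w$ is not separated, the spectral curve is reducible for
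every~$D$.
\end{enumerate}
\end{maintheorem}

Part (a) is the conjecture, extended to graphs with self-loops. Part (b)
applies to weighted adjacency operators ($D=0$), and part (c) to Schr\"odinger
operators ($w\equiv1$) on simple graphs. For these two classes even the
irreducibility of the curve does not follow from \cite[Theorem~2]{W}, where
all coefficients vary.

\begin{corollary}[Galois groups]\label{cor:galois}
Let $G$ be connected and loopless, with real coefficients in one of the
generic sets of Theorem~\ref{thm:main}. Every Green function $G_i$, every
$m$-function of an infinite half-tree, and the Stieltjes transform of the
density of states have Galois group $S_L$ over $\C(z)$. They can be expressed
by radicals if and only if $G$ has cycle rank at most one or its $2$-core
consists of two cycles with exactly one common vertex.
\end{corollary}

The two-vertex case of Theorem~\ref{thm:main}(c) leaves no room for a
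perturbation argument. It follows from our second result, which has no
exceptional set.

\begin{maintheorem}[Free convolution]\label{thm:free}
Let $\mu_1,\dots,\mu_k$ be finitely supported probability measures on $\R$,
$k\ge2$, and let $N$ be the degree over $\C(z)$ of the Cauchy transform of
$\mu_1\boxplus\dots\boxplus\mu_k$. Its Galois group over $\C(z)$ is $S_N$.
\end{maintheorem}

This applies, for all weights, to the operators of Aomoto and Kato \cite{AK}
on free products of finite cyclic groups. The generic value of $N$ is computed
in \cite[Theorem~10.3]{W}.

\subsection{An example}

Let $G$ be a connected simple cubic graph with $w\equiv1$. For $D=0$ the Green
function is that of the $3$-regular tree and has degree two, so the potentials
and the weights cannot both be arbitrary in Theorem~\ref{thm:main}. For a
generic potential its Galois group is $S_L$, which is $S_{15}$ for $K_4$ and
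$S_{625}$ for the Petersen graph.

This case shows the plan of the proof. Sending all potentials outside a vertex
set $U$ to infinity freezes the edges that do not lie inside $U$. If $U$
consists of the ends of one edge $e$, what remains is a quadratic equation, and
many pairs of sheets meet at the same branch point. When the other potentials
are large but finite, the pair $E$, $E\setminus\{e\}$ acquires a branch point
of its own, which gives a transposition. An induction on $\abs U$ then shows
that the conjugates of these transpositions connect all sheets.

\subsection{Related work}

Several ingredients come from \cite{W}. The transpositions for $K_4$, the
prism and $K_{3,3}$ in \cite[Proposition~6.17]{W} are obtained by freezing
edges at $f_e=-1$ and splitting a branch value to first order.
Proposition~\ref{prop:transposition} extends that idea to all graphs, with an
expansion along shortest paths like that of \cite[Lemma~6.15]{W}. Primitivity
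is obtained in those examples from prime divisors of the group order, and we
replace this by the arguments of Section~\ref{sec:connect}. The comparison of
the $z$-line with a larger parameter space in \cite[Proposition~14.7]{W} uses
Bertini's theorem and rescales the weights, whereas Lemma~\ref{lem:line} allows
the weights to stay fixed. Other borrowings are indicated where they occur.

Finding a transposition at a simple branch point is a standard method for
Galois groups of geometric problems \cite{Harris}; see \cite{BBBY} for recent
criteria based on subfamilies. For $\mathbb Z^d$-periodic graph operators,
irreducibility for generic coefficients is characterized in \cite{FL}, and
reducibility for all potentials is studied in \cite{Li}. The square and cube
roots in the proof of Theorem~\ref{thm:free} are familiar as singularities of
the physical solution of Dyson equations \cite{AEK}. Here they have to be
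controlled on all sheets.

\subsection{Organization}

Section~\ref{sec:setting} reduces Theorem~\ref{thm:main} to a statement about
one family of coefficients, Theorem~\ref{thm:family}. Section~\ref{sec:free}
proves Theorem~\ref{thm:free}. Sections~\ref{sec:faces}--\ref{sec:connect}
prove Theorem~\ref{thm:family}, and Section~\ref{sec:open} lists what remains
open. No step is computer-assisted.

\section{Setting: the reduced system and its families}\label{sec:setting}

\subsection{The covering}

We write $d_S(i)$ for the degree of $i$ in $S\subseteq E$, and $d_i=d_E(i)$.
Eliminating the $V_i$ from \eqref{eq:system} gives the \emph{reduced system}
\begin{equation}\label{eq:reduced}
f_e(1+f_e)=c_e\,g_ig_j\quad(e=ij\in E),\qquad g_i=1+\sum_{e\ni i}f_e,
\end{equation}
with $c_e=c_e(D,w,z)=w_e^2/((D_i-z)(D_j-z))$. We consider it for arbitrary
$c\in\C^E$, and call a solution admissible if no $g_i$ vanishes. The next lemma
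is contained in \cite[Lemmas~3.3 and~3.6]{W} for loopless graphs. We recall the
argument, which is unaffected by self-loops.

\begin{lemma}\label{lem:covering}
There is a Zariski open set $\Omega\subseteq\C^E$ containing $0$ over which the
admissible solutions of \eqref{eq:reduced} form an unramified covering of
degree $L$. Its fiber over $0$ consists of the points $-\ones_S$ with $S$
leafless.
\end{lemma}

\begin{proof}
For $c=0$ the homogenized system has no zero at infinity, and its zeros
$-\ones_S$, $S\subseteq E$, are simple. Both properties hold on a Zariski open
set $\Omega_0\ni0$, over which all solutions therefore form a finite unramified
covering.

Suppose $d_S(i)=1$. Keep $f_e=-\ones_S(e)$ on the edges at $i$ and solve the
other equations for small $c$ by the implicit function theorem. Since $g_i=0$,
the result solves the whole system. Hence $g_i$ vanishes on the component of
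the covering through $-\ones_S$. The remaining components meet the fiber over
$0$ exactly in the leafless sets, where $\prod_ig_i\ne0$. Remove from
$\Omega_0$ the image of the zeros of $\prod_ig_i$ on these components.
\end{proof}

\subsection{Families}

A \emph{family} is a morphism $c\colon B\to\C^E$ from a smooth connected
variety whose image meets $\Omega$. Let $\Mon(B)$ be the monodromy group of the
induced covering of $c^{-1}(\Omega)$. With a base point at which $c=0$ it is a
group of permutations of the leafless sets. Passing to a nonempty Zariski open
subset of $B$ does not change the group, because the map of fundamental groups
is onto. A family that factors through $B$ gives a subgroup of $\Mon(B)$.

\begin{lemma}[Square roots]\label{lem:square}
Let $B=\C^N$ and $c(0)=0$. Composing $c$ with the map that squares one
coordinate does not change the group.
\end{lemma}

\begin{proof}
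Take a base point near $0$ off the corresponding coordinate hyperplane. Every
element of the group is represented by a loop that avoids the hyperplane. A
small loop around the hyperplane near $0$ acts trivially, since $0\in\Omega$.
Composing with it if necessary, we make the winding number even, and then the
loop lifts to a loop.
\end{proof}

\begin{lemma}[Passage to the $z$-line]\label{lem:line}
Let $B$ be one of the spaces $\C^V\times(\C^*)^E$, $\{D\}\times(\C^*)^E$ and
$\C^V\times\{w\}$. If for some $z_0$ the family $b\mapsto c(b,z_0)$, on its
domain of definition, has group $S_L$, then $\Mon(G;b)=S_L$ for generic
$b\in B$.
\end{lemma}

\begin{proof}
Let $O\subseteq B\times\PP^1$ be the Zariski open set on which $z\notin\{D_i\}$
and $c(b,z)\in\Omega$. By hypothesis $\Mon(O)=S_L$. The set $O$ contains
$B\times\{\infty\}$, where $c=0$, so its complement is finite over $B$. After
replacing $B$ by a nonempty Zariski open subset, the complement is empty or an
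unramified covering of $B$. Then $O\to B$ is a locally trivial fibration with
the section $z=\infty$. Its fundamental group is generated by loops in any one
fiber and loops in the section. The latter act trivially, so every fiber has
group $S_L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:galois}}

Let $E_\circ$ be the set of self-loops. Fix numbers $\alpha_e>0$ for
$e\notin E_\circ$, which play the role of $w_e^2$. We call them separated if
the weights $\sqrt{\alpha_e}$ are; self-loops count in the degrees but are
subject to no condition. Let $\Lambda(G)=\C^V\times\C^{E_\circ}$ be the family
with coordinates $\tau_i$ $(i\in V)$ and $c_\ell$ $(\ell\in E_\circ)$ in which
\[
c_e=\alpha_e\tau_i\tau_j\qquad(e=ij\notin E_\circ).
\]

\begin{theorem}\label{thm:family}
If $G$ is connected and $\alpha$ is separated, then $\Mon(\Lambda(G))=S_L$.
\end{theorem}

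We prove this in Sections~\ref{sec:faces}--\ref{sec:connect} and draw the
consequences now.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a), (b) Theorem~\ref{thm:family}, for any separated $\alpha$, shows that the
family of all $c\in\C^E$ has group $S_L$. By Lemma~\ref{lem:square} so has the
family $c_e=\varrho_e^2$. For fixed $D$ and $z_0\notin\{D_i\}$ this is the
family $w\mapsto c(D,w,z_0)$, up to a rescaling of the coordinates. Apply
Lemma~\ref{lem:line}.

(c) If $w$ is separated, put $\alpha_e=w_e^2$. The family $D\mapsto c(D,w,0)$
is an open part of $\Lambda(G)$, with $\tau_i=1/D_i$, and Lemma~\ref{lem:line}
applies. Otherwise let $e,e'$ violate the condition. Exchanging $f_e$ and
$f_{e'}$ is a deck transformation of the covering over the $z$-line. It fixes
the sheet $\emptyset$. The edge set of the $2$-core with $e$ removed is
leafless, and its sheet is moved. A nontrivial deck transformation of a
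connected covering has no fixed point, so the curve is reducible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:galois}]
By \cite[Theorem~6.14]{W}, for all real coefficients on a connected loopless
multigraph each of the listed functions generates over $\C(z)$ the function
field of the component that carries the Green functions. Here that component is
the whole curve, so the Galois group is the monodromy group $S_L$. It is
solvable exactly when $L\le4$.

For cycle rank $\beta\le1$ we have $L\le2$. For $\beta\ge3$ the even subgraphs
give $L\ge2^\beta\ge8$. For $\beta=2$ the $2$-core is a pair of cycles with one
common vertex, a theta graph, or two disjoint cycles joined by a path, and
$L=4,5,5$ respectively.
\end{proof}

\section{Free convolution}\label{sec:free}

Let $F_j(\omega)=1/\int(\omega-a)^{-1}d\mu_j(a)$. This is a real rational
function with $F_j(\omega)=\omega+O(1)$ at infinity. It maps nonreal points to
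nonreal points, and is therefore unramified over
$\overline\R=\R\cup\{\infty\}$. Let $Y$ be the component of the normalized
fiber product $F_1(\omega_1)=\dots=F_k(\omega_k)=F$ that contains the point $o$
at which all $\omega_j=\infty$, and put
\[
z=\omega_1+\dots+\omega_k-(k-1)F .
\]
By \cite[Theorem~10.3(b)]{W}, the function $1/F$ near $o$ is the Cauchy
transform of $\mu_1\boxplus\dots\boxplus\mu_k$ at $z$, and $\C(Y)=\C(z,F)$. So
we have to show that $z\colon Y\to\PP^1$ has full symmetric monodromy.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Complex conjugation fixes $o$ and hence acts on $Y$. Every point $Q$ with
$F(Q)\in\overline\R$ is real. At such a point $\zeta=F-F(Q)$, or $\zeta=-1/F$
if $F(Q)=\infty$, is a real local coordinate, and $\im\zeta$ has the sign of
$\im F$.

The poles of $z$ lie over $F=\infty$. If $r$ of the $\omega_j$ are infinite at
such a point, then $z=(r-k+1)F+O(1)$. So all poles of $z$ are real and simple,
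and the value of $z/F$ is positive at $o$ and negative at the other poles.

\emph{Step 1: one sheet over the upper half-plane $\HH$ has $\im F>0$.} If
$F\in\overline\R$, then $z\in\overline\R$. Thus $\im F$ has constant sign on
each component of $z^{-1}(\HH)$. Over $z=iy$ with $y$ large, only the point
near $o$ has $\im F>0$. Hence the set $\{\im z>0,\ \im F>0\}$ is the image of a
holomorphic section $s\colon\HH\to Y$, and $s$ tends to $o$ at infinity.

\emph{Step 2: a real fiber contains at most one critical point of $z$, which is
real and has ramification index $2$ or $3$.} Let $Q$ lie over $x\in\R$ and have
index $m\ge2$. If $F(Q)\notin\overline\R$, we may assume $\im F(Q)>0$ after
conjugation. Then $x+i\eta$ has $m$ preimages with $\im F>0$ for small
$\eta>0$, contrary to Step~1. So $F(Q)\in\overline\R$ and
$z=x+\kappa\zeta^m+\cdots$ with real $\kappa\ne0$. At least
$\lfloor m/2\rfloor$ of the preimages of $x+i\eta$ near $Q$ have $\im\zeta>0$.
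By Step~1 the sum of $\lfloor m/2\rfloor$ over the critical points of the fiber
is at most one.

\emph{Step 3: if $z$ factors as $Y\to Y'\to\PP^1$ and $Y'\to\PP^1$ is
unramified over $\overline\R$, then $Y'\to\PP^1$ has degree one.} The section
$s$ and its conjugate give sections of $Y'$ over the two half-planes, and both
extend holomorphically across $\overline\R$. On this circle they are two lifts
that agree at $\infty$, so they agree everywhere on it. They glue to a section
$\PP^1\to Y'$, which is onto because $Y'$ is connected.

\emph{Step 4: conclusion.} Assume $\deg z\ge2$. An invariant partition of the
sheets into blocks of size at least two defines a factorization of $z$. By
Step~2 the local monodromy at a real point moves at most three sheets, so it
preserves every block. By Step~3 there is only one block, and the group is
primitive.

Step~3 with $Y'=Y$ shows that $z$ has a real critical value. Let $x$ be the
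largest. All points over $(x,\infty]$ are real, whereas a real point of index
$3$ has nonreal neighbors over both sides of $x$. So the index over $x$ is $2$,
and the group contains a transposition. A primitive group with a transposition
is symmetric.
\end{proof}

\begin{corollary}\label{cor:dipole}
Let $K\ge3$ and let $\alpha_1,\dots,\alpha_K$ be distinct positive numbers. On
the curve $f_e(1+f_e)=\alpha_e\Pi$ $(1\le e\le K)$, the function
$\theta=\Pi/(K-1+\sum_ef_e)^2$ has full symmetric monodromy.
\end{corollary}

\begin{proof}
Let $\mu_e$ have mass $\frac12$ at each of $\pm\sqrt{\alpha_e}$, so that
$F_e(\omega)=\omega-\alpha_e/\omega$. The fiber product is given by
$(2\omega_e-F)^2=F^2+4\alpha_e$ and is irreducible. The substitution
$f_e=-\omega_e/F$, $\Pi=F^{-2}$ gives $K-1+\sum_ef_e=-z/F$. It identifies $Y$
birationally with the pullback of the given curve under $\theta=z^{-2}$. So the
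group of $\theta$ contains the group of $z$, acting on the same sheets.
\end{proof}

\section{Reduction to minimum degree three, and faces}\label{sec:faces}

\subsection{Vertices of degree one and two}

\begin{lemma}\label{lem:reduction}
It suffices to prove Theorem~\ref{thm:family} for graphs with $d_i\ge3$ for
all~$i$.
\end{lemma}

\begin{proof}
We use induction on $\abs V$. A single vertex without edges has $L=1$. A single
vertex with one self-loop has $L=2$, and its covering is an open part of the
$f$-line, hence connected.

Let $x$ have degree one. Putting $\tau_x=0$ forces $f_e=0$ on its edge and
gives the family $\Lambda(G-x)$, with the same $2$-core and the same $L$.

Suppose now that there is no vertex of degree one, and that $x$ has degree two
with distinct edges $a=ix$ and $b=xj$. Let $G'$ be obtained by replacing them
with one edge $e=ij$, so that $L(G')=L(G)$. Use the coordinates $t_k=1/\tau_k$,
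and $\alpha_\ell=c_\ell t_k^2$ for a self-loop $\ell$ at $k$. With
$V_k=\tau_kg_k$ the system becomes \eqref{eq:system}, with $t_k$ for $D_k-z$
and $\alpha$ for $w^2$. As in \cite[Appendix~B]{W}, put
$f_e=f_af_b/(1+f_a+f_b)$. The equations of $x$, $a$ and $b$ give
\[
f_a=f_e+\frac{\alpha_aV_i}{t_x},\qquad f_b=f_e+\frac{\alpha_bV_j}{t_x},\qquad
f_e(1+f_e)=\frac{\alpha_a\alpha_b}{t_x^2}V_iV_j .
\]
So the admissible solutions for $G$ map injectively to those for $G'$ with
$\alpha_e=\alpha_a\alpha_b/t_x^2$ and with new parameters $t'$, obtained by
subtracting $\alpha_a/t_x$ at $i$ and $\alpha_b/t_x$ at $j$.

If $i\ne j$, fix a real $t_x\ne0$ for which $\alpha_e$ differs from the values
on all parallel edges. The resulting subfamily of $\Lambda(G)$ contains a point
with $c=0$, and its base is birational to $\Lambda(G')$. If $i=j$, then
$c_e=(\sqrt{\alpha_a\alpha_b}/(t_xt_i'))^2$, and $\Lambda(G)$ is birational to
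$\Lambda(G')$ with this coordinate replaced by its square root. In both cases
the two coverings have degree $L$, so the injection is generically bijective.
The new $\alpha$ is separated. By induction and Lemma~\ref{lem:square},
$\Mon(\Lambda(G))=S_L$.
\end{proof}

\subsection{Complementary labels}

From now on all $d_i\ge3$. In particular parallel edges other than self-loops
have distinct $\alpha_e$. We replace every $f_e$ by $-1-f_e$ and every $g_i$ by
$-g_i$. The reduced system keeps its form,
\[
f_e(1+f_e)=c_e\,g_ig_j,\qquad\text{now with}\quad
g_i=\gamma_i+\sum_{e\ni i}f_e,\quad\gamma_i=d_i-1\ge2 .
\]
The sheets over $c=0$ become the points $-\ones_T$, where $T$ runs over the
complements of the leafless sets:
\[
\cT=\{T\subseteq E:\ d_T(i)\ne\gamma_i\text{ for all }i\}.
\]
Let $M=\Mon(\Lambda(G))$, with base point $0$, act on $\cT$.

Declare $T$ and $T'$ equivalent if they are equal or if their transposition
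lies in $M$. This is an equivalence relation, and $M$ permutes its classes. Let
$\cB$ be the class of $\emptyset$. Theorem~\ref{thm:family} says that
$\cB=\cT$. Note that an element of $M$ that maps one member of $\cB$ into $\cB$
preserves~$\cB$.

\subsection{Faces}

For $U\subseteq V$ let $E(U)$ be the set of edges joining two distinct vertices
of $U$. A \emph{face} is a set $H=E(U)$, or a set $H=\{\ell\}$ with
$\ell\in E_\circ$. Its subfamily of $\Lambda(G)$ is obtained by setting all
coordinates to zero except the $\tau_i$ with $i\in U$, respectively except
$c_\ell$. Let $N_H\subseteq M$ be the group of this subfamily.

\begin{lemma}\label{lem:orbits}
Two sets $T,T'\in\cT$ lie in the same orbit of $N_H$ if and only if
$T\setminus H=T'\setminus H$.
\end{lemma}

\begin{proof}
Outside $H$ we have $c_e=0$, so $f_e\in\{0,-1\}$ is constant along paths. Fix
these values. We must show that the corresponding part of the covering is
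connected. For a self-loop it is an open part of the $f_\ell$-line.

For $H=E(U)$ we argue as in \cite[Lemma~10.9]{W}. Over $(\C^*)^U$ the
substitution $V_i=\tau_ig_i$, with inverse $\tau_i=V_i/g_i$, identifies this
part with a Zariski open subset of
\[
\{(V,f)\in(\C^*)^U\times\C^H:\ (1+2f_e)^2=1+4\alpha_eV_iV_j\ \ (e=ij\in H)\}.
\]
The polynomials $1+4\alpha_eV_iV_j$ are irreducible and pairwise
nonproportional, so their square roots generate a field extension of degree
$2^{\abs H}$. The coordinate ring is free over the ring of Laurent polynomials
and therefore embeds in this field. Hence the variety is irreducible.
\end{proof}

Call a face $H$ \emph{good} if every $T\in\cT$ with $T\subseteq H$ belongs to
$\cB$. By Lemma~\ref{lem:orbits} this holds if and only if $N_H$ preserves
$\cB$. The same lemma then gives the following rule.

\begin{lemma}\label{lem:rule}
Let $H$ be good, and let $T,T'\in\cT$ agree outside $H$. Then $T\in\cB$ if and
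only if $T'\in\cB$.
\end{lemma}

\section{Transpositions}\label{sec:transpositions}

\subsection{The curve of a bundle}

A \emph{bundle} $P$ is the nonempty set of all edges between two distinct
vertices $u,v$, or a single self-loop at $u=v$. Put $\nu=1$ in the first case.
In the second put $\nu=2$ and give the self-loop the value $\alpha_\ell=1$. Let
$K=\nu\abs P$, and call the edge $e_1\in P$ with the largest $\alpha_e$ the
\emph{heaviest} edge.

A bundle is a face. On its subfamily $c_e=\alpha_e\theta$ for $e\in P$, where
$\theta=\tau_u\tau_v$ or $\theta=c_\ell$, and $N_P$ is the group of the
$\theta$-plane. Let $C$ be the smooth projective model of the smooth
irreducible affine curve
\[
f_e(1+f_e)=\alpha_e\Pi\quad(e\in P),\qquad\text{and put}\quad
\phi=\nu\sum_{e\in P}f_e .
\]
The \emph{pattern} of $T\in\cT$ is $I=T\setminus P$. For a pattern $I$ put
$a_I=\gamma_u-d_I(u)$ and $b_I=\gamma_v-d_I(v)$. Then
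\begin{equation}\label{eq:constants}
K-1\le a_I\le\gamma_u,\qquad K-1\le b_I\le\gamma_v ,
\end{equation}
and the solutions with pattern $I$ are described by the function
\[
\theta_I=\frac{\Pi}{g_ug_v}\colon C\to\PP^1,\qquad g_u=a_I+\phi,\quad g_v=b_I+\phi .
\]

The function $\Pi$ is a local coordinate at each of its zeros, and
$\phi=O(\abs\Pi^{1/2})$ at its poles. So the zeros of $\theta_I$ are simple,
and they are the points with $\Pi=0$ and $g_ug_v\ne0$. These are the sheets
$T\in\cT$ with pattern $I$. Thus $\deg\theta_I$ is the number of such sheets,
and $N_P$ acts on them by the monodromy of $\theta_I$.

We have $\{e_1\}\in\cT$ unless $P$ is a self-loop at a vertex of degree three.

\begin{lemma}[A real fold]\label{lem:fold}
Suppose $\{e_1\}\in\cT$. There is $\theta^*<0$ such that the following holds for
every pattern $I$.
\begin{enumerate}
\item[(i)] $\theta_I$ is unramified over $(\theta^*,0]$, and $\Pi\ne0,\infty$
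on its fiber over $\theta^*$.
\item[(ii)] If $I$ has an edge at $u$ or $v$, then $\theta_I$ is unramified
over $\theta^*$.
\item[(iii)] Otherwise $\theta_I=\theta_\emptyset$. This function has exactly
one critical point $Q^*$ over $\theta^*$. It is nondegenerate, and the sheets
$\emptyset$ and $\{e_1\}$, continued along $[\theta^*,0]$, meet at $Q^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We find as many real points in each fiber as the degree allows.

\emph{Step 1: real arcs.} For $p\in[0,1]$ put $f_{e_1}=-p$ and
$\Pi=-p(1-p)/\alpha_{e_1}$. For $e\ne e_1$ we have $1+4\alpha_e\Pi>0$, so there
are two distinct real choices of $f_e$, with sum $-1$. We obtain
$2^{\abs P-1}$ disjoint arcs in $C$, whose endpoints are all the points with
$\Pi=0$. The \emph{base arc} is the one with the larger choice for every
$e\ne e_1$. It joins $\emptyset$ to $\{e_1\}$.

Let $A(p)$ and $B(p)$ be the values of $g_u$ and $g_v$ on the base arc for
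$I=\emptyset$. For any arc and any pattern we have $g_u\le A$ at the same $p$,
with equality only on the base arc and for $d_I(u)=0$. By
\eqref{eq:constants}, for $0<p<1$,
\[
g_u+A\ \ge\ (K-1)+\gamma_u-2\nu p-(K-\nu)=\gamma_u+\nu-1-2\nu p\ >0,
\]
because $\{e_1\}\in\cT$ means $\gamma_u\ge\nu+1$. Thus $-A<g_u\le A$, and
likewise $-B<g_v\le B$. In particular $A$ and $B$ are positive on $(0,1)$, and
they are positive at the endpoints as well. It follows that $g_ug_v\le AB$ for
$0<p<1$, with equality only on the base arc and when $I$ has no edge at $u$ or
$v$. Let $\theta^*<0$ be the minimum of $\Pi/(AB)$ on $[0,1]$, attained at
$p^*\in(0,1)$.

\emph{Step 2: counting.} Fix $I$ and $\theta\in[\theta^*,0)$. Consider a zero
of $\theta_I$; it is an endpoint of an arc. If $g_ug_v>0$ there, then
$\Pi-\theta g_ug_v$ is positive at this endpoint. At $p=p^*$ it equals
$\abs\theta g_ug_v-\abs{\theta^*}AB$. This is negative unless the arc is the
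base arc, $\theta=\theta^*$, and $I$ is as in (iii). Outside that case we get a
point with $\theta_I=\theta$ on the open half-arc between the endpoint and
$p^*$.

If $g_ug_v<0$ at the zero, then by \eqref{eq:constants} all $f_e=-1$ there, one
of $g_u,g_v$ is $-1$, and the other is positive. Follow the real branch from
this point into $\Pi>0$. On it $\phi$ decreases to $-\infty$, so the positive
factor reaches zero and $\theta_I$ runs from $0$ to $-\infty$. This gives a
point with $\theta_I=\theta$ and $\Pi>0$.

The points so obtained are distinct and have $\Pi\ne0,\infty$. Their number is
$\deg\theta_I$, except for $\theta=\theta^*$ in case (iii), where it is
$\deg\theta_I-2$. In that case the point $Q^*$ with $p=p^*$ on the base arc is a
further point of the fiber and is critical, so it has multiplicity exactly two.
For $\theta^*<\theta<0$ each half of the base arc contains exactly one point of
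the fiber. These two points continue $\emptyset$ and $\{e_1\}$, and they tend to
$Q^*$ as $\theta\downarrow\theta^*$.
\end{proof}

\subsection{Separation of the branch values}

\begin{proposition}\label{prop:transposition}
Let $e_1$ be the heaviest edge of a bundle. If $\{e_1\}\in\cT$, then
$\{e_1\}\in\cB$.
\end{proposition}

\begin{proof}
Use the subfamily with parameters $(\vartheta,\eps)$ in which
$\tau_u=\tau_v=\vartheta$ and $\tau_x=\eps$ for all other vertices. Set
$c_\ell=\vartheta^2$ if $P=\{\ell\}$ is a self-loop, and $c_\ell=0$ on all other
self-loops. Then $c_e=\alpha_e\vartheta^2$ on $P$ and $c_e=O(\eps)$ outside $P$.
Fix a square root $\vartheta^*$ of $\theta^*$.

\emph{Step 1: reduction to one variable.} Let $I$ be a pattern, and let $Q\in C$
be close to a point of $\theta_I^{-1}(\theta^*)$. Give the $f_e$ with $e\in P$
their values at $Q$. For $(\vartheta,\eps)$ near $(\vartheta^*,0)$ the equations
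outside $P$ have a unique solution near $-\ones_I$, and it is holomorphic in
$(Q,\vartheta,\eps)$. Write $f^I_e$ and $g^I_x$ for the resulting functions. The
equations of $P$ reduce to
\begin{equation}\label{eq:one-variable}
\Pi(Q)=\vartheta^2g^I_ug^I_v .
\end{equation}
At $\eps=0$ the factor $g_u^Ig_v^I$ is nonzero and independent of $\vartheta$.
So \eqref{eq:one-variable} has a holomorphic solution
$\vartheta=\vartheta_I(Q,\eps)$ with $\vartheta_I(Q,0)^2=\theta_I(Q)$.

By Lemma~\ref{lem:fold} these local maps describe all $L$ sheets near
$(\vartheta^*,0)$. For small $\eps$ they have one nondegenerate critical point,
near $Q^*$, for each pattern with no edge at $u$ or $v$, and no other critical
point. We show that the critical value for $I=\emptyset$ differs from all the
others.

\emph{Step 2: comparison of two patterns.} Let $I\ne\emptyset$ have no edge at
$u$ or $v$. Let $W$ be the set of ends of its edges, and let $m\ge1$ be the
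distance from $\{u,v\}$ to $W$. Put $\delta_x=g^I_x-g^\emptyset_x$. Let $g^0_x$
be the value of $g_x^\emptyset$ at $\eps=0$, which is $\gamma_x$ for
$x\ne u,v$.

For $x\in W$ we have $\delta_x=-d_I(x)+O(\eps)$. If $x\notin W$ and
$e=xy\notin P$, then $f_e^I$ and $f_e^\emptyset$ are $O(\eps)$, and
\[
(f^I_e-f^\emptyset_e)(1+f^I_e+f^\emptyset_e)=c_e\,(g^I_y\delta_x+g^\emptyset_x\delta_y).
\]
Summing over $e$ and solving for $\delta_x$ gives
\[
\delta_x=\sum_{e=xy\notin P}c_e\bigl(g^0_x+O(\eps)\bigr)\delta_y\qquad(x\notin W).
\]
Iteration expresses $\delta_u$ as a convergent sum over the walks from $u$ that
stop on reaching $W$. Self-loops contribute nothing. A step with an end in
$\{u,v\}$ has $c_e=\alpha_e\vartheta\eps$, and any other step has
$c_e=\alpha_e\eps^2$. The lowest possible order is therefore $\eps^{2m-1}$, and
it is attained exactly by the paths of length $m$. Hence
\[
\delta_u=-\kappa_u\,\vartheta\,g_u^0\,\eps^{2m-1}+O(\eps^{2m}),\qquad
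\kappa_u=\sum d_I(x_m)\prod_{l=1}^{m}\alpha_{h_l}\prod_{l=1}^{m-1}\gamma_{x_l},
\]
where the sum is over the paths $u=x_0,\dots,x_m\in W$ with edges
$h_1,\dots,h_m$. The same holds at $v$. All terms are positive and at least one
path exists, so $\kappa=\kappa_u+\kappa_v>0$. Consequently
\[
g^I_ug^I_v-g^\emptyset_ug^\emptyset_v=-\kappa\,\vartheta\,g_u^0g_v^0\,\eps^{2m-1}+O(\eps^{2m}),
\]
and \eqref{eq:one-variable} gives, uniformly near $Q^*$,
\[
\vartheta_I(Q,\eps)-\vartheta_\emptyset(Q,\eps)=\tfrac12\kappa\,\theta_\emptyset(Q)\,\eps^{2m-1}+O(\eps^{2m}).
\]
Since $Q^*$ is nondegenerate, the critical points of the two maps differ by
$O(\eps^{2m-1})$. Their critical values therefore differ by
$\frac12\kappa\theta^*\eps^{2m-1}+O(\eps^{2m})$, which is nonzero for small
$\eps\ne0$.

\emph{Step 3: the loop.} With $\eps=0$, move $\vartheta$ from $0$ to a point
near $\vartheta^*$ along a path close to the segment. Then move $\eps$ to a
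small nonzero value, encircle only the critical value of
$\vartheta_\emptyset(\cdot,\eps)$, and return the same way. The loop can be
chosen over $\Omega$. By Lemma~\ref{lem:fold}(iii) it exchanges $\emptyset$ and
$\{e_1\}$, and by Steps~1 and~2 it fixes every other sheet.
\end{proof}

\section{Connecting the sheets}\label{sec:connect}

\subsection{Bundles}

\begin{proposition}\label{prop:bundles}
Every bundle $P$ is good.
\end{proposition}

\begin{proof}
\emph{Case 1: $\abs P=1$.} This is Proposition~\ref{prop:transposition}; if
$P\notin\cT$ there is nothing to prove. In particular all self-loops are good.
In the remaining cases $u\ne v$ and $\{e_1\}\in\cB$.

\emph{Case 2: $P=\{e_1,e_2\}$.} There are three or four sheets with pattern
$\emptyset$. Those in $\cB$ form a block for the transitive action of $N_P$, and
this block contains $\emptyset$ and $\{e_1\}$. If $P$ is not good, there are four
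sheets and the blocks are $\{\emptyset,\{e_1\}\}$ and $\{\{e_2\},P\}$. Then
$\theta_\emptyset$ factors through a map of degree two. So it is invariant under
an involution of $C$ that exchanges the two zeros in each block.

The curve $C$ is a conic, and an automorphism of it is determined by three
values. The involution is therefore $f_{e_1}\mapsto-1-f_{e_1}$. It preserves
$\Pi$, and hence also $g_ug_v=\Pi/\theta_\emptyset$. This is impossible, because
$g_ug_v$ is $\gamma_u\gamma_v$ at $\emptyset$ and $(\gamma_u-1)(\gamma_v-1)$ at
$\{e_1\}$.

\emph{Case 3: $\abs P\ge3$ and $V=\{u,v\}$.} Add the self-loops one at a time to
$\emptyset$ and to $\{e_1\}$. All degrees stay at most $d_i-2$, so the sets stay
in $\cT$, and by Lemma~\ref{lem:rule} they stay in $\cB$. Thus $\cB$ contains two
sheets with pattern $I=E_\circ$. For this pattern $a_I=b_I=K-1$, so by
Corollary~\ref{cor:dipole} the group $N_P$ induces all permutations of its
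sheets. Hence $\cB$ contains this whole orbit, and $N_P$ preserves $\cB$.

\emph{Case 4: $\abs P\ge3$ and there is a third vertex.} Since $G$ is connected,
we may assume that a bundle $P'$ joins $u$ to a vertex $x\ne u,v$. Its heaviest
edge $e'$ satisfies $\{e'\}\in\cB$. In this case $I$ denotes one of the two sets
$\emptyset$ and $\{e'\}$, viewed both as a sheet and as its pattern. An element
of $M$ that fixes one of these two sheets preserves~$\cB$.

The group $N_P$ is generated by lassos, each of which runs from $0$ to a small
circle around a point $\theta_0\in\C^*$, around the circle, and back. Let $\rho$
be a lasso that moves both sheets. We write it as a product of elements of $M$,
each of which fixes one of them.

Along the stem of $\rho$, prolonged to $\theta_0$, the sheet $I$ tends to a
critical point $Q_I$ of $\theta_I$. We claim that $\Pi(Q_I)$ is finite. At a pole
of $\Pi$ the function $\eta=\Pi^{-1/2}$ is a local coordinate, and
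$\eta\phi=\sigma-K\eta/2+O(\eta^2)$ with $\sigma=\sum_e\pm\sqrt{\alpha_e}$. Hence
\[
1/\theta_I=\sigma^2+\sigma(a_I+b_I-K)\,\eta+O(\eta^2).
\]
By \eqref{eq:constants}, $a_I+b_I-K\ge K-2>0$. So such a point is either a pole
of $\theta_I$ or not critical, which proves the claim.

Consider the family with $c_e=\alpha_e\theta$ on $P$, $c_e=\alpha_e\theta'$ on
$P'$, and $c_e=0$ elsewhere. Its group is contained in $M$. Indeed, a loop
$(\theta,\theta')$ based at $0$ is the uniform limit in $\C^E$, as $R\to\infty$,
of the loops $\tau_u=R$, $\tau_v=\theta/R$, $\tau_x=\theta'/R$ in $\Lambda(G)$,
with all other coordinates zero. Their base points are joined to $0$ by segments
on which $c=0$.

Put $\theta=1/t$, $\theta'=\eps/t$, $t_0=1/\theta_0$ and $X=g_u/t$. The equations
of $P'$ read
\[
f_e(1+f_e)=\alpha_e\,\eps X\Bigl(\gamma_x+\sum_{h\in P'}f_h\Bigr)\qquad(e\in P').
\]
Their solution near $-\ones_I$ is a power series in $\eps X$, and
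$\sum_{e\in P'}f_e=-\abs I+r_I\,\eps X+O(\eps^2X^2)$. With
$\alpha'=\sum_{e\in P'}\alpha_e$ we have
\[
r_\emptyset=\gamma_x\alpha'\ >\ (\gamma_x-1)(\alpha'-2\alpha_{e'})=r_{\{e'\}} .
\]
The equations of $P$ say that $(f_e)_{e\in P}$ is a point $Q\in C$ with
$\Pi=X(\gamma_v+\phi)$. Thus $X=(a_I+\phi)\theta_I$, which is holomorphic near
$Q_I$ by the claim. The remaining equation $tX=g_u$ becomes
\[
t=t_I(Q,\eps)=\frac1{\theta_I(Q)}+r_I\,\eps+O(\eps^2),
\]
with a remainder that is holomorphic near $(Q_I,0)$.

Choose a local coordinate $\zeta$ at $Q_I$ with $1/\theta_I=t_0+\zeta^q$. A
critical point of $t_I(\cdot,\eps)$ satisfies $\zeta^{q-1}=O(\eps^2)$, so every
critical value is $t_0+r_I\eps+O(\eps^2)$. For small $\eps\ne0$ the two maps
$t_I(\cdot,\eps)$ therefore have no critical value in common.

Move the circle of $\rho$ to such a level $\eps$, which does not change its
permutation. The circle becomes a product of lassos inside its disc, each around
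one of the finitely many points that do not lie over $\Omega$. Such a lasso can
move the sheet $I$ only if its center is a critical value of $t_I(\cdot,\eps)$.
So each of them fixes one of the two sheets, and $\rho$ preserves~$\cB$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:family}}

By Lemma~\ref{lem:reduction} we may assume that all degrees are at least three.
Removing a self-loop, or two parallel edges, from a set $T\in\cT$ leaves degree
at most $d_i-2<\gamma_i$ at each affected vertex. The new set therefore lies in
$\cT$. By Proposition~\ref{prop:bundles} and Lemma~\ref{lem:rule} it belongs to
$\cB$ if and only if $T$ does.

We show by induction on $\abs U$ that $E(U)$ is good. For $\abs U\le2$ this face
is empty or a bundle. Let $\abs U\ge3$, and let $T\in\cT$ be contained in $E(U)$.
By the first paragraph we may assume that $T$ has no parallel edges. Choose
distinct $v,v'\in U$. Let $T_1$ consist of the edges of $T$ at $v$, and let $T_2$
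consist of the edges of $T_1$ at $v'$.

The set $T_1$ has the same degree as $T$ at $v$ and degree at most one elsewhere,
and $T_2$ has at most one edge. Since all $\gamma_i\ge2$, both sets lie in $\cT$.
Moreover $T_2\in\cB$ by Proposition~\ref{prop:bundles}. Now $T_1$ agrees with
$T_2$ outside $E(U\setminus\{v'\})$, and $T$ agrees with $T_1$ outside
$E(U\setminus\{v\})$. Both faces are good by induction, so two applications of
Lemma~\ref{lem:rule} give $T\in\cB$.

Finally, removing the self-loops from any $T\in\cT$ leaves a member of $\cT$
contained in $E(V)$, and this member lies in $\cB$. Hence $\cB=\cT$ and
$M=S_L$.\qed

\section{Open problems}\label{sec:open}

We have not described the exceptional sets in Theorem~\ref{thm:main}, and we do
not treat the block models of \cite[Part~II]{W}. Two further questions are close
to the results above.

\begin{problem}[Fixed weights on self-loops]
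Theorem~\ref{thm:family} lets the coefficients of the self-loops vary. Does
Theorem~\ref{thm:main}(c) extend to self-loops with fixed real weights, if the
self-loops at each vertex have distinct absolute weights?
\end{problem}

\begin{problem}[All real coefficients]
For special coefficients the degree of the Green function can drop below $L$. Is
its Galois group nevertheless always a full symmetric group?
Theorem~\ref{thm:free} gives a positive answer when the spectral measure is a
free convolution of finitely supported measures.
\end{problem}

\end{document}
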